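\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\def\la{\langle}
\def\ra{\rangle}
\def\p{\partial}
\def\nn{\nonumber}
\def\cJ{\mathcal{J}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}

\title{Exact sum rule for nonreciprocal transmission through a filtered
nonlinear medium}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A lossless nonlinear medium between monochromatic filters can transmit
waves differently in the two directions. Narayan and Dhar conjectured that
this nonreciprocity is exactly proportional to the phase averaged current
driven by equal sources at the two ends. We show that the exact law is a
sum rule: the current averages to zero over all ways of dividing a fixed
power between the sources. The conjectured relation is Simpson's
approximation to this average. It therefore holds through sixth order in
the amplitude, but we prove that it fails at eighth order, for almost all
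masses, in the Fermi Pasta Ulam chain on which it was tested. It is also
shown that the sum rule is the only linear constraint on the perturbation
series for the current. This yields formulas of optimal order for the
nonreciprocity from any finite number of two-sided measurements, and
implies that independent sources drive no current through any chain only
if their intensity statistics are thermal.
\end{abstract}

\maketitle

Since the work of Helmholtz and Rayleigh~\cite{Rayleigh}, it has been known
that a linear, time reversal invariant medium transmits equally well in
both directions. A nonlinear medium need not do so, and this has been used
to design passive wave diodes~\cite{Lepri,Caloz}. Several limits on such
devices have been found. They can fail to block a weak backward signal in
the presence of a strong forward one~\cite{Shi}, and for a single resonator
there is a tradeoff between transmission and
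nonreciprocity~\cite{Sounas}.

A much more rigid constraint was proposed by Narayan and Dhar~\cite{ND},
for a medium whose higher harmonics are confined by filters. They found
that the nonreciprocity is proportional to the net current that flows when
equal sources with a random relative phase act at the two ends. They
checked this through sixth order in the amplitude for a layered medium with
particular parameters, and numerically for a Fermi Pasta Ulam (FPU) chain.
They conjectured that it is exact for any perturbatively accessible
two-channel scattering process that conserves energy and is invariant under
time translation and time reversal. We know of no subsequent proof or
disproof.

In this paper, we settle this conjecture and find what replaces it.
We obtain i)~an exact sum rule for the current, from which the proposed
relation follows through sixth order for all parameters; ii)~a proof that
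the relation fails at eighth order in the FPU chain and in the cubic
layered medium of Ref.~\cite{ND}; iii)~a proof that the perturbation series
obeys no other linear identity; and iv)~a characterization of the
independent sources that cannot be rectified. We also extend the sum rule
to coexisting periodic states, and show that the symmetries alone do not
imply the proposed relation even at fourth order.

We consider particles with displacements $y_0,\ldots,y_N$, joined by $N$
springs. For $0<j<N$,
\begin{equation}
m_j\ddot y_j=V_{j+1}'(y_{j+1}-y_j)-V_j'(y_j-y_{j-1}),
\label{chain}
\end{equation}
where $m_j\geq0$ and the $V_j$ are analytic, with $V_j'(0)=0$ and
$V_j''(0)>0$. By an FPU chain we mean one in which every spring has the
potential
\begin{equation}
V(y)=\tfrac12y^2+\tfrac{\epsilon}{4}y^4,\qquad\epsilon\neq0.
\label{fpu}
\end{equation}
The two terminal particles are the ideal (infinitely massive) filters of
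Ref.~\cite{ND}. In units where the frequency and the external impedance are
unity, they move as $y_0=\re u_1e^{-it}$ and $y_N=\re u_2e^{-it}$. They
exert forces $T_1=-V_1'(y_1-y_0)$ and $T_2=V_N'(y_N-y_{N-1})$ on the chain.
In a state of period $2\pi$, let $f_{1,2}$ be the complex amplitudes of the
first harmonics of these forces. The incoming and outgoing amplitudes
$a=(a_1,a_2)$ and $b=(b_1,b_2)$ are
\begin{equation}
a=\tfrac12(f-iu),\qquad b=\tfrac12(f+iu),
\label{ab}
\end{equation}
so that $2a$ is the driving force of Ref.~\cite{ND}. With an overline for a
time average, the current from left to right is
\begin{equation}
\cJ=2\,\overline{T_1\dot y_0}=|a_1|^2-|b_1|^2=|b_2|^2-|a_2|^2,
\label{current}
\end{equation}
the last equality being energy conservation.

We assume that the chain is nonresonant, i.e.\ that no integer $\nu\geq2$
is a normal mode frequency when both ends are clamped. This excludes a set
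of masses of measure zero. The linearized equations can then be inverted at
every harmonic $\nu\neq\pm1$, with a bound that is uniform in $\nu$. They
can also be inverted at the fundamental: if $a=0$, Eq.(\ref{current}) gives
$b=0$, so that $u=f=0$ and the particles are successively seen to be at
rest. The analytic implicit function theorem, in the algebra of absolutely
convergent Fourier series, now gives a unique small periodic state as a
convergent series in $a$ and $a^*$. This is the perturbative state. Each
coefficient of the series involves finitely many harmonics. It is therefore
a rational function of the masses, regular at all nonresonant masses,
including those for which some $m_j$ vanish.

Let $a_{1,2}=\sqrt{I_{1,2}}\,e^{i\phi_{1,2}}$ and $P=I_1+I_2$. Averaging
over the two phases,
\begin{equation}
J(I_1,I_2)=\la\cJ\ra_\phi=\sum_{n\geq1}J_n(I_1,I_2),
\label{series}
\end{equation}
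where $J_n$ is a homogeneous polynomial of degree $n$. The nonreciprocity
is $\Delta(P)=J(P,0)+J(0,P)$, the power transmitted from the left minus
that transmitted from the right. The relation proposed in Ref.~\cite{ND}
is~\cite{sign}
\begin{equation}
R(P)\equiv\Delta(P)+4J(P/2,P/2)\stackrel{?}{=}0.
\label{conj}
\end{equation}

To derive the sum rule, we use the standard fact that an action is a
generating function~\cite{Arnold}. Let
$L=\frac12\sum_{0<j<N}m_j\dot y_j^2-\sum_jV_j$. Along any smooth family of
periodic states, the variation of $\overline L$ with respect to the
interior particles vanishes by Eq.(\ref{chain}). The variation of the
terminal particles is monochromatic, so that
$2\,d\overline L=-\re f^\dagger du$. Substituting $f=a+b$ and $u=i(a-b)$,
\begin{equation}
\im a^\dagger da-\im b^\dagger db=d\,[\,2\overline L-\im b^\dagger a\,].
\label{exact}
\end{equation}
Since $\im a^\dagger da=I_1d\phi_1+I_2d\phi_2$, the map $a\to b$ is
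canonical, and has unit Jacobian. Suppose that the perturbative state can
be continued smoothly to all $a$ with $|a|^2\leq P$, where $P$ need not be
small. The map takes the three-sphere $|a|^2=P$ to itself and is locally
invertible. It is thus a covering, and is one to one because the sphere is
simply connected. Hence it preserves the measure $dI_1d\phi_1d\phi_2$ on
the sphere: for any continuous function $\psi$, at fixed $P$,
\begin{equation}
\int_0^PdI_1\,\la\psi(I_1-\cJ)\ra_\phi=\int_0^PdI_1\,\psi(I_1).
\label{liouville}
\end{equation}
Choosing $\psi(I)=I$, we obtain the {\it exact sum rule}
\begin{equation}
\int_0^1dx\;J\big(xP,(1-x)P\big)=0.
\label{sumrule}
\end{equation}
Time reversal invariance has not been used. Nor is the number of channels
important: with $K$ channels, the same argument shows that each outgoing
power has the mean $P/K$ when the input is uniform on the sphere.

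It is convenient to define
\begin{equation}
D(I_1,I_2)=\int_0^{I_2}dv\,J(I_1+I_2-v,v).
\label{Ddef}
\end{equation}
With $\p_{1,2}=\p/\p I_{1,2}$, we then have
\begin{equation}
J=(\p_2-\p_1)D,\qquad D\geq0,
\label{Dform}
\end{equation}
and Eq.(\ref{sumrule}) states that $D$ vanishes on both axes. To prove the
inequality, take $\psi(I)=\max(I-I_0,0)$ in Eq.(\ref{liouville}), as in the
theory of majorization~\cite{HLP}. By convexity,
$\psi(I_1-\cJ)\geq\psi(I_1)-\theta(I_1-I_0)\cJ$, and integration gives
$D(I_0,P-I_0)\geq0$.

The sum rule also applies, order by order, to the layered media of
Ref.~\cite{ND} whenever their perturbation series is defined. No
convergence is needed for this. With $L$ replaced by the Lagrangian of the
layers, Eq.(\ref{exact}) and energy conservation hold as identities between
formal series. The series for $b$, truncated at order $s$, is then a map
whose Jacobian and whose ratio $|b|/|a|$ are both $1+O(|a|^s)$. The image
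of a small ball of radius $\varrho$ differs from the ball by a fraction
$O(\varrho^s)$ of its volume. Changing variables, the integral of $\cJ$
over the ball is $O(\varrho^{6+s})$. The contribution of $J_n$ is
proportional to $\varrho^{2n+4}\int_0^1J_n(x,1-x)dx$. Since $s$ is
arbitrary, every $J_n$ satisfies Eq.(\ref{sumrule}).

The origin of Eq.(\ref{conj}) is now apparent. If $q(x)$ is the integrand
in Eq.(\ref{sumrule}), then $R=q(0)+4q(\frac12)+q(1)$ is six times the
Simpson approximation to an integral that vanishes. By the error formula
for Simpson's rule~\cite{AS},
\begin{equation}
R(P)=q''''(\xi)/480
\label{simpson}
\end{equation}
for some $0<\xi<1$. The term of order $P^n$ in $q$ is a polynomial in $x$
of degree at most $n$. Therefore {\it $R=O(P^4)$ for all the media
considered above.} Thus the $O(|a|^4)$ and $O(|a|^6)$ terms, which are the
ones checked in Ref.~\cite{ND}, always satisfy Eq.(\ref{conj}).

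To go beyond these terms, we turn to a family of FPU chains for which all
orders can be calculated. Let one interior particle, with displacement $y$,
have a large mass $1/\delta$, and let the others be massless. There are $k$
springs to its left and $l=N-k$ to its right. Springs on the same side have
the same tension, so that
\begin{eqnarray}
&&T_1=V'\Big(\frac{y_0-y}{k}\Big),\quad T_2=V'\Big(\frac{y_N-y}{l}\Big),\nn\\
&&\ddot y=\delta\,(T_1+T_2).
\label{heavy}
\end{eqnarray}
This chain is nonresonant for small $\delta$. Since $V$ is even, uniqueness
implies that the perturbative state has only odd harmonics. On these
$d^2/dt^2$ is invertible, and so the state is analytic in $\delta$ at
$\delta=0$, where $y=0$. Let $T_{1\nu}$ and $T_{2\nu}$ be the complex
amplitudes of the harmonics of the forces. Because $T_1(\dot y_0-\dot y)$
is a total derivative, $\cJ=2\,\overline{T_1\dot y}$. Using
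Eq.(\ref{heavy}) for $\dot y$,
\begin{equation}
\cJ=\delta\sum_{\nu>0}\frac{1}{\nu}\,\im T_{1\nu}T_{2\nu}^*
\equiv\delta\cJ^{(1)}+\delta^2\cJ^{(2)}+\ldots
\label{jdelta}
\end{equation}
We expand Eq.(\ref{liouville}) in $\delta$, with $\psi'$ an arbitrary
smooth function of compact support in $(0,P)$, and integrate by parts. The
first two orders give
\begin{equation}
\la\cJ^{(1)}\ra_\phi=0,\quad
\la\cJ^{(2)}\ra_\phi=\tfrac12(\p_2-\p_1)\big\la[\cJ^{(1)}]^2\big\ra_\phi.
\label{landau}
\end{equation}
This is Landau's relation between drift and diffusion in a Hamiltonian
system~\cite{LL}. It allows us to find $J$ to $O(\delta^2)$ from the forces
at $\delta=0$, where the two sides are decoupled.

On the left side, define $\eta=3\epsilon/4$, $v=u_1/k$ and $w=\eta|v|^2$.
At $\delta=0$ the only harmonics of $T_1$ are $T_{11}=v(1+w)$ and
$T_{13}=\eta v^3/3$. From Eq.(\ref{ab}), $2a_1=v(1+w-ik)$. With
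$z=4\eta I_1$ and $\sigma=1/(1+k^2)$, this determines $w=w_\sigma(z)$
through
\begin{equation}
w=\sigma\,(z-2w^2-w^3).
\label{cubic}
\end{equation}
We have $\eta|T_{13}|^2=w^3/9$, and $\eta|T_{11}|^2$ is equal to
\begin{equation}
G_\sigma(z)=z-(\sigma^{-1}-1)\,w_\sigma(z)=\sum_{p\geq1}g_p(\sigma)z^p.
\label{Gdef}
\end{equation}
The right side is similar, with $\tau=1/(1+l^2)$ in place of $\sigma$. The
terms $\nu=1$ and $\nu=3$ in $\cJ^{(1)}$ vary as
$e^{\pm i\nu(\phi_1-\phi_2)}$, so their cross term averages to zero in
Eq.(\ref{landau}). With $z_{1,2}=4\eta I_{1,2}$, the result is
\begin{eqnarray}
J&=&\frac{\delta^2}{\eta}\Big(\frac{\p}{\p z_2}-\frac{\p}{\p z_1}\Big)
\Big[G_\sigma(z_1)G_\tau(z_2)\nn\\
&&\qquad+\frac{w_\sigma(z_1)^3w_\tau(z_2)^3}{729}\Big]+O(\delta^3).
\label{master}
\end{eqnarray}

Iterating Eq.(\ref{cubic}) gives
$w=\sigma z-2\sigma^3z^2+(8\sigma^5-\sigma^4)z^3
+(10\sigma^6-40\sigma^7)z^4+\ldots$, and therefore
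\begin{eqnarray}
g_1&=&\sigma,\qquad g_2=2\sigma^2(1-\sigma),\nn\\
g_3&=&\sigma^3(1-\sigma)(1-8\sigma),\nn\\
g_4&=&10\sigma^5(1-\sigma)(4\sigma-1).
\label{gs}
\end{eqnarray}
The $P^4$ term in $R$ comes from the monomials $z_1^pz_2^q$ with $p+q=5$
inside the bracket of Eq.(\ref{master}), to which the third harmonic term
does not contribute. When such a monomial is differentiated and inserted in
Eq.(\ref{conj}), the two end points give $(4\eta P)^4$ for $q=1$,
$-(4\eta P)^4$ for $p=1$, and zero otherwise. The midpoint gives
$(q-p)(4\eta P)^4/4$. The total is $(-1)^p(4\eta P)^4/4$ in all four cases.
Thus, to leading order in $P$ and $\delta$,
\begin{equation}
R=27\epsilon^3\delta^2P^4\,C,\quad
C=\sum_{p=1}^4(-1)^pg_p(\sigma)g_{5-p}(\tau).
\label{defect}
\end{equation}
We now take $k=1$, for which
$(g_1,\ldots,g_4)=(\frac12,\frac14,-\frac3{16},\frac5{32})$. Then
\begin{eqnarray}
C&=&\tfrac{5}{32}\tau+\tau^2(1-\tau)\big[\tfrac38+\tfrac14\tau(1-8\tau)\nn\\
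&&\qquad\qquad\qquad\quad+5\tau^3(1-4\tau)\big],
\label{Ctau}
\end{eqnarray}
while the leading term in the nonreciprocity is
\begin{equation}
\Delta=3\epsilon\,\delta^2P^2\,\tau(1-2\tau)^2.
\label{Delta}
\end{equation}
Both vanish for the symmetric chain, $\tau=\frac12$, as they must. For
$l\geq2$ we have $\tau\leq\frac15$, and the bracket in Eq.(\ref{Ctau}) is
positive, so that $C>0$.

The coefficient of $P^4$ in $R$ is a rational function of the masses, and
we have found a regular point at which it is not zero. Its zeros therefore
form a set of measure zero. We conclude that {\it for an FPU chain with any
number $N-1\geq2$ of interior particles, and almost all positive masses,
Eq.(\ref{conj}) fails at order $P^4$.} The $4+2$ particle chain of
Ref.~\cite{ND} is the case $N=5$, for which $\tau=1/17$. We have not
evaluated the coefficient at the particular masses used in their figure.

The same calculation covers their two-layer medium with a cubic force. Each
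layer has unit thickness, density $n_i^2$ and stress
$B_i\p_xy+\mu_i(\p_xy)^3$. Written as first order equations in $x$ for the
displacement and stress, the problem has perturbation coefficients that are
meromorphic in $n_i^2$, $1/B_i$, $\mu_i$ and the frequency. Consider unit
frequency, with $n_1=0$, $B_1=1$, $\mu_1=\epsilon$, $n_2^2=1/\delta$ and
$1/B_2=0$. This is a single spring followed by a rigid mass that moves with
the right filter. It has no clamped modes, so the coefficients are regular
here. The mass has no higher harmonics, and $f_2=2a_2$ at $\delta=0$. Hence
Eq.(\ref{master}) holds without its third harmonic term, with
$\sigma=\frac12$ and $G_\tau(z)=z$, i.e.\ $\tau=1$. This gives $C=5/32$,
and Eq.(\ref{conj}) fails at order $P^4$ for almost all parameters of the
layers.

One might still hope to repair Eq.(\ref{conj}) by using other weights, or a
few more measurements. This is ruled out by the following result. {\it For
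every $n$ and fixed $\epsilon\neq0$, the polynomials $J_1+\ldots+J_n$ of
FPU chains, with arbitrary length and positive masses, span all the
polynomials of degree at most $n$ that obey the sum rule.} To prove this,
note that for a polynomial obeying the sum rule, $D$ in Eq.(\ref{Ddef}) is
a polynomial divisible by $I_1I_2$. The space in question is therefore
spanned by
\begin{equation}
e_{pq}=(\p_2-\p_1)\,I_1^pI_2^q,\quad p,q\geq1,\quad p+q\leq n+1.
\label{epq}
\end{equation}
Let $\Lambda$ be a linear functional that vanishes on $J_1+\ldots+J_n$ for
all nonresonant FPU chains with positive masses. By rationality in the
masses, it also vanishes for the chains of Eq.(\ref{heavy}). The $\delta^2$
term then gives
\begin{equation}
\sum_{p,q}(4\eta)^{p+q}c_{pq}(\sigma,\tau)\,\Lambda(e_{pq})=0,
\label{annih}
\end{equation}
where $c_{pq}$ is the coefficient of $z_1^pz_2^q$ in the bracket of
Eq.(\ref{master}). The $c_{pq}$ are polynomials in $\sigma$ and $\tau$.
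Since $k$ and $l$ independently take infinitely many values,
Eq.(\ref{annih}) holds identically.

By induction on Eq.(\ref{cubic}), the coefficient of $z^p$ in $w_\sigma$
has degree $2p-1$ in $\sigma$. Indeed, its leading coefficient $\gamma_p$
obeys $\gamma_1=1$ and $\gamma_p=-2\sum_{s=1}^{p-1}\gamma_s\gamma_{p-s}$,
so it is nonzero and has the sign $(-1)^{p-1}$. By Eq.(\ref{Gdef}), $g_p$
has the same leading term, whereas the coefficient of $z^p$ in $w_\sigma^3$
has degree at most $2p-3$. Thus the part of $c_{pq}$ of highest total
degree is the single monomial
$\gamma_p\gamma_q\sigma^{2p-1}\tau^{2q-1}$. These monomials are distinct,
and so the $c_{pq}$ are linearly independent. Hence $\Lambda(e_{pq})=0$ for
all $p$ and $q$, which proves the result.

We can now determine how accurately the nonreciprocity can be inferred from
$r$ measurements with both sources on. Let $L_{r+1}$ be the Legendre
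polynomial, and let $x_1,\ldots,x_r$ be the zeros of $L'_{r+1}(2x-1)$. The
Gauss--Lobatto rule, with nodes at these points and at 0 and 1, is exact
for polynomials of degree $2r+1$~\cite{AS}. Applied to Eq.(\ref{sumrule}),
it gives
\begin{equation}
\Delta(P)=-\sum_{s=1}^r\frac{J\big(x_sP,(1-x_s)P\big)}{L_{r+1}(2x_s-1)^2}
+O(P^{2r+2}).
\label{lobatto}
\end{equation}
For $r=1$ this is Eq.(\ref{conj}). For $r=2$, the splittings are
$x=(1\pm1/\sqrt5)/2$, both weights are 5, and the relation holds through
$O(|a|^{10})$.

{\it No linear formula with $r$ such measurements, valid for all FPU
chains, has an error of higher order.} Suppose that one did, with weights
$\alpha_s$, splittings $0<x_s<1$ and total powers $\lambda_sP$. Set
$n=2r+2$. By the spanning result,
$\Lambda[q]=q(0)+q(1)+\sum_s\alpha_s\lambda_s^nq(x_s)$ would vanish for
every polynomial $q$ of degree at most $n$ with zero integral over $[0,1]$.
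On polynomials of this degree, $\Lambda$ would then be a multiple of the
integral. The choice $q=x(1-x)\prod_s(x-x_s)^2$ shows that the multiple is
zero. But $\Lambda[q]\neq0$ for $q=(1-x)\prod_s(x-x_s)$, a contradiction.
In particular, no such formula is exact for any finite $r$.

These results bear on the apparent conflict with the second law that was
discussed in Ref.~\cite{ND}. Equal monochromatic sources drive a current
and equal blackbodies do not, a difference that was attributed there to the
nonzero bandwidth of any filter. We find that a balance is already obtained
at zero bandwidth, if the intensities have the right statistics. For
sources with random phases and a density $\rho(I_1,I_2)$,
Eq.(\ref{Dform}) can be integrated by parts along each line of constant
$P$. For thermal sources, $\rho\propto\exp(-\beta_1I_1-\beta_2I_2)$, this
gives
\begin{equation}
\int_0^PdI_1\,\rho J=(\beta_2-\beta_1)\int_0^PdI_1\,\rho D.
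\label{clausius}
\end{equation}
Since $D\geq0$, energy never flows on average from the colder source to the
hotter one, and there is no flow at equal temperatures. This is true
separately at each total power for which the sum rule holds.

There is also a converse. Consider independent sources with random phases,
whose powers have finite moments and nonzero means. {\it The mean current
vanishes to all orders in $\epsilon$ for every FPU chain if and only if the
two powers are exponentially distributed with the same mean.} Since
$J_n\propto\epsilon^{n-1}$, the spanning result shows that the current
vanishes in this sense precisely when every $e_{pq}$ has zero mean, i.e.
\begin{equation}
q\la I_1^p\ra\la I_2^{q-1}\ra=p\la I_1^{p-1}\ra\la I_2^q\ra,
\qquad p,q\geq1.
\label{moments}
\end{equation}
Setting $q=1$ gives $\la I_1^p\ra=p!\,\la I_2\ra^p$, and setting $p=1$
gives $\la I_2^q\ra=q!\,\la I_1\ra^q$. These moments determine the
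exponential distribution, and they satisfy Eq.(\ref{moments}) for all $p$
and $q$.

For identically distributed sources, the leading term can be written down
at once. Here $J_1$ averages to zero, and $J_2$ is a combination of
$e_{21}=I_1^2-2I_1I_2$ and $e_{12}=2I_1I_2-I_2^2$. With
$g^{(2)}=\la I^2\ra/\la I\ra^2$, it follows that to second order in the
power
\begin{equation}
\la J\ra=\big(g^{(2)}-2\big)\,\Delta\big(\la I\ra\big).
\label{g2}
\end{equation}
Sources of constant intensity have $g^{(2)}=1$, and drive a current {\it
against} the direction of easier transmission. Thermal sources have
$g^{(2)}=2$. A related effect, the conduction of heat between non-Gaussian
white noise baths through a nonlinear spring, was found by Kanazawa, Sagawa
and Hayakawa~\cite{KSH}.

The sum rule can be extended to powers at which several periodic states
coexist. Suppose that a set of periodic states with total power $P$, with
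time translates identified, forms a smooth closed oriented surface
$\Sigma$. Up to their overall phases, $a$ and $b$ define two maps from
$\Sigma$ to the two-sphere with area form $dI_1\wedge d(\phi_1-\phi_2)$.
By Eq.(\ref{exact}), both maps pull this back to the same form $\Omega$.
The integral $\int_\Sigma(|a_1|^2-P/2)\,\Omega$ is the degree of the first
map times the integral of $I_1-P/2$ over the sphere, which is zero. The
second map shows in the same way that
$\int_\Sigma(|b_1|^2-P/2)\,\Omega=0$. Subtracting,
$\int_\Sigma\cJ\,\Omega=0$. Thus Eq.(\ref{sumrule}) remains true if $\cJ$
is summed over the states of $\Sigma$ with a given input, each weighted by
the sign of the Jacobian of the first map. For an S-shaped response, the
middle branch is subtracted. This gives no information about which states
are stable, or about the noisy states seen in Ref.~\cite{ND}.

We come back, finally, to the conjecture in its most general form, in which
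only the symmetries and perturbative accessibility are assumed. A
counterexample without the last assumption, due to Montgomery, is mentioned
in Ref.~\cite{ND}. One that satisfies all the assumptions is
\begin{equation}
b=\frac{(a_2,\;e^Pa_1)}{\sqrt Q},\qquad Q=1+I_1\,\frac{e^{2P}-1}{P}.
\label{abstract}
\end{equation}
This map is analytic at zero amplitude and commutes with a common phase
shift. It conserves energy because $PQ=I_2+e^{2P}I_1$. It is also time
reversal invariant: the input $b^*$ has $Q$ replaced by $e^{2P}/Q$, and so
produces the output $a^*$. A wave from either side alone is fully
transmitted, so that $\Delta=0$. Yet $J(P/2,P/2)=\frac12P\tanh P$, and
Eq.(\ref{conj}) fails at order $P^2$. The agreement at low orders that was
found in Ref.~\cite{ND} therefore does not follow from the symmetries. It
follows from the canonical structure in Eq.(\ref{exact}), whose exact
consequence is the sum rule.

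\begin{references}
\bibitem{sign}
In the notation of Ref.~\cite{ND}, Eq.(\ref{conj}) reads
$|b_1(0,a\sqrt2)|^2-|b_2(a\sqrt2,0)|^2=2\la|b_2|^2-|b_1|^2\ra_\phi$, with
the right side evaluated at $(a,ae^{i\phi})$. Their Eq.(3) has
$2\la|b_1|^2\ra_\phi-\la|b_2|^2\ra_\phi$ on the right, which is nonzero
even for a linear medium. We have supplied a bracket and reversed the sign.
Eqs.(\ref{simpson}) and (\ref{Delta}) show that no other constant of
proportionality can hold at order $P^2$.
\end{references}

\end{document}
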